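# Maxmin and variational preferences without completeness

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that the axioms of maxmin expected utility, with completeness imposed only on constant acts, characterize unanimity among a family of maxmin selves. Nascimento and Riella (2011) obtained this representation from preferences over lotteries of acts; we need only preferences over acts. The same construction characterizes unanimity among invariant biseparable selves, and it extends to incomplete tastes. Variational selves behave differently. We characterize them by a risk-sharing axiom that involves arbitrarily many acts, and we prove that this is unavoidable. With bounded utility and at least five states, no axioms involving a bounded number of acts suffice, even for continuous preferences.

## 1. Introduction

> *"I am large, I contain multitudes."*
> Walt Whitman, *Song of Myself*.

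Ambiguity can make a decision maker (DM) cautious, as in the maxmin expected utility (MEU) model of Gilboa and Schmeidler (1989). It can also make her indecisive, as in Bewley (2002). A natural way to allow for both reactions is the criterion

$$
f\succsim g\iff \min_{p\in C}\int u(f)\,dp\ \ge\ \min_{p\in C}\int u(g)\,dp\quad\text{for all }C\in\mathcal C, \tag{1}
$$

where $f$ and $g$ are acts, $u$ is a utility function, and $\mathcal C$ is a family of sets of priors. Each set describes one *self* of the DM.

Consider, for example, a committee that replaces a flood-protection plan only if all of its members agree. Each member has her own set of climate models and judges a plan by its worst performance in that set. The committee cannot rank all plans, so it is not a MEU agent. It values hedging, so it generally violates Bewley's independence axiom.

Nascimento and Riella (2011) axiomatized (1), along with its analogue for the variational preferences of Maccheroni, Marinacci and Rustichini (2006). Their primitive is a ranking of *lotteries over acts*. This is richer than the primitive of the complete theories, and it requires assumptions on how the DM treats a second stage of randomization. It leaves open which rankings of the acts themselves have these representations. We answer this question for both models.

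For maxmin selves, the classical axioms are enough. A preorder that is complete and non-trivial on constant acts has the form (1) if and only if it satisfies continuity, certainty independence, monotonicity and convexity (Theorem 1). The state space and the range of utility are unrestricted.

The difficulty is to construct the selves. Comparing acts with constant acts reveals one MEU evaluation, namely the worst case over the union of the sets in $\mathcal C$. We obtain others by comparing acts with the mixtures of constant acts and *one uncertain benchmark*, to which we assign a suitable value. This construction also covers selves that are not ambiguity averse (Theorem 2), and DMs who cannot rank all constant acts (Theorem 3).

For variational selves, the classical axioms are not enough. We characterize the model by a risk-sharing axiom (Theorem 4). We then construct, for every $m$, a continuous preference that lies outside the model although it agrees with some member of the model on any $m$ acts (Theorem 5). Thus, when utility is bounded, only the maxmin model keeps a finite axiomatization of the usual kind once lotteries over acts are removed.

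Section 2 reviews earlier work, and Section 3 defines the models. Section 4 contains the results under certainty independence, and Section 5 treats variational selves. Section 6 concludes. The proofs are in the appendix.

## 2. Related literature

Completeness has been removed from expected utility theory (Aumann, 1962; Dubra, Maccheroni and Ok, 2004) and from subjective expected utility theory (Bewley, 2002; Nau, 2006; Ok, Ortoleva and Riella, 2012; Galaabaatar and Karni, 2013). In these theories, independence reduces a preference to a convex cone of differences, and the selves come from its dual cone. Lotteries over acts supply such a linear structure in Nascimento and Riella (2011). Under our axioms, the ranking of two acts is not determined by their difference.

Two results on ordinary acts are close to ours. Bardier, Dong-Xuan and Nguyen (2024) characterize unanimity between one maxmin and one maxmax evaluation. They extract both evaluations from comparisons with constant acts. Our construction extends this technique, and it returns their pessimistic evaluation when the benchmark is constant.

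Cerreia-Vioglio, Hansen, Maccheroni and Marinacci (2025, Online Appendix) represent continuous, monotone, convex and translation-invariant preorders on the space of all simple utility profiles by families of concave niveloids. This gives variational selves when utility ranges over the whole real line. Our Lemma 1 is a reduction of the same kind. Such selves need not be positively homogeneous, even when the preorder is homothetic, so their result does not give (1). Theorem 5 shows that its analogue for bounded utility is false.

General extension results do not give (1) either. Evren and Ok (2011) study multi-utility representations with continuous or semicontinuous selves. Caradonna and Chambers (2024) characterize the existence of invariant completions, and show that non-commuting invariances create new obstructions. Quah and Tang (2026) characterize the existence of convex completions. A MEU self must be continuous, invariant and convex at once.

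Finally, our risk-sharing axiom is a cancellation condition in the tradition of Scott (1964). The strategy of ruling out a finite axiomatization through locally representable counterexamples goes back to Scott and Suppes (1958).

## 3. Setup and representation

### 3.1 Model

We use the one-stage version of the framework of Anscombe and Aumann (1963). Let $\Sigma$ be an algebra on a set $S$ of states, and let $X$ be a convex subset of a real vector space. The set $\mathcal F$ of *acts* consists of the measurable maps $S\to X$ with finitely many values. Acts are mixed state by state, and elements of $X$ are identified with constant acts. The set $\Delta$ of finitely additive probabilities carries the weak\* topology. A preference is a binary relation $\succsim$ on $\mathcal F$, with asymmetric part $\succ$. A relation *extends* $\succsim$ if it contains it.

Let $B_0$ be the space of real simple measurable functions on $S$, with real numbers identified with constant functions. A functional $I:B_0\to\mathbb R$ is a *niveloid* if it is monotone and $I(\varphi+k)=I(\varphi)+k$ for all $k\in\mathbb R$. It is *constant-linear* if $I(t\varphi+k)=tI(\varphi)+k$ for all $t\ge0$ and $k\in\mathbb R$.

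### 3.2 Multiple-selves preferences

**Definition 1.** A relation $\succsim$ is a *multi-MEU preference* if (1) holds for a non-constant affine $u:X\to\mathbb R$ and a non-empty family $\mathcal C$ of non-empty compact convex subsets of $\Delta$.

A *cost function* is a convex, lower semicontinuous $c:\Delta\to[0,\infty]$ with minimum zero.

**Definition 2.** A relation $\succsim$ is a *multi-variational preference* if there are a non-constant affine $u:X\to\mathbb R$ and a non-empty family $\mathcal K$ of cost functions such that

$$
f\succsim g\iff \min_{p\in\Delta}\Big\{\int u(f)\,dp+c(p)\Big\}\ge\min_{p\in\Delta}\Big\{\int u(g)\,dp+c(p)\Big\}\quad\text{for all }c\in\mathcal K.
$$

Definition 1 gives MEU when $\mathcal C$ has one member, and Bewley's model when all its members are singletons. It is the case of Definition 2 in which costs take only the values $0$ and $\infty$.

## 4. Representation results

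### 4.1 Characterization of multi-MEU preferences

The axioms below apply to all $f,g,h\in\mathcal F$ and $x,y\in X$.

**Axiom 1.** The relation $\succsim$ is reflexive and transitive. Its restriction to $X$ is complete and has a non-empty asymmetric part.

**Axiom 2 (Continuity).** The sets $\{\alpha\in[0,1]:\alpha f+(1-\alpha)g\succsim h\}$ and $\{\alpha\in[0,1]:h\succsim\alpha f+(1-\alpha)g\}$ are closed.

**Axiom 3 (Certainty independence).** For $\alpha\in(0,1)$, $f\succsim g$ if and only if $\alpha f+(1-\alpha)x\succsim\alpha g+(1-\alpha)x$.

**Axiom 4 (Monotonicity).** If $f(s)\succsim g(s)$ for every $s$, then $f\succsim g$.

**Axiom 5 (Convexity).** If $f\succsim h$ and $g\succsim h$, then $\alpha f+(1-\alpha)g\succsim h$ for $\alpha\in[0,1]$.

For complete preferences, these axioms are equivalent to those of Gilboa and Schmeidler. They state uncertainty aversion only for indifferent acts, a formulation that can be vacuous without completeness. For instance, take two states, $X=\mathbb R$, and unanimity among $f_1+2f_2$, $2f_1+f_2$ and $\max\{f_1,f_2\}$. No two distinct acts are indifferent. Yet $(1,0)$ and $(0,1)$ are both preferred to $(1,-1)$, while their average is not.

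**Theorem 1.** *A relation $\succsim$ satisfies Axioms 1–5 if and only if it is a multi-MEU preference. The function $u$ is unique up to positive affine transformation. There is a largest representing family, which consists of all $C$ such that the MEU preference $(u,C)$ extends $\succsim$.*

Smaller representing families may exist. For example, adding the segment $[p,q]$ to the family $\{\{p\},\{q\}\}$ leaves the ranking of acts unchanged.

The proof works with utility profiles. Let $D(\varphi,\psi)$ be the largest constant that can be added to $\psi$ while keeping $\varphi$ weakly preferred. Given a benchmark $\psi$ and a value $a$ for it, consider

$$
I(\varphi)=\sup_{t>0}\,\{D(\varphi,t\psi)+ta\}. \tag{2}
$$

This is the supremum of the values of the combinations of benchmark and sure utility to which $\varphi$ is weakly preferred. Suppose that $\varphi_0$ is not weakly preferred to $\psi$. Concavity of $t\mapsto D(\varphi_0,t\psi)$ lets us choose $a$ so that the supremum for $\varphi_0$ is attained at $t=1$. Then $I$ is a MEU evaluation that respects all of the DM's comparisons and ranks $\psi$ strictly above $\varphi_0$.

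With finitely many states, strict preferences can be preserved as well. The following is a maxmin counterpart of the theorem of Gorno (2017) for expected utility.

**Corollary 1.** *Let $S$ be finite and let $\succsim$ satisfy Axioms 1–5. Whenever $g\not\succsim f$, there is a MEU preference $\succsim^*$ that extends $\succsim$, whose asymmetric part contains $\succ$, and for which $f\succ^*g$.*

### 4.2 Selves with arbitrary ambiguity attitudes

Without Axiom 5, complete preferences are *invariant biseparable*: they are represented by $I(u(\cdot))$ with $I$ monotone and constant-linear (Ghirardato, Maccheroni and Marinacci, 2004). This class contains the maxmax and $\alpha$-maxmin criteria. Axioms 1–4 do not, however, characterize unanimity among such selves.

**Example.** Take two states and $X=\mathbb R$. Write $\bar f=(f_1+f_2)/2$ and $r_f=|f_1-f_2|/2$, and define

$$
f\succsim g\iff \bar f-\bar g\ge\min\{|r_f-r_g|,\ (r_f+r_g)/2\}.
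$$

The right-hand side satisfies the triangle inequality, and Axioms 1–4 hold. For $f=(1,-1)$ we have $f\succsim-\frac12$, so every invariant biseparable extension ranks $f$ weakly above $\frac12f-\frac14$. But $f\not\succsim\frac12f-\frac14$.

The next axiom excludes this pattern. Let $\mathcal F_g=\{\alpha g+(1-\alpha)x:\alpha\in[0,1],\,x\in X\}$.

**Axiom 6.** If $h,h'\in\mathcal F_g$, $f\succsim h$ and $f\succsim h'$, then $f\succsim\alpha h+(1-\alpha)h'$ for $\alpha\in[0,1]$.

Acts in $\mathcal F_g$ are exposed to the same uncertainty in different amounts, so they cannot hedge each other. The axiom says that mixing them does not overturn a preference for $f$.

**Theorem 2.** *A relation $\succsim$ satisfies Axioms 1–4 and 6 if and only if there are a non-constant affine $u$ and a non-empty family $\mathcal I$ of monotone constant-linear functionals such that*

$$
f\succsim g\iff I(u(f))\ge I(u(g))\quad\text{for all }I\in\mathcal I.
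$$

### 4.3 Incomplete tastes

We now drop completeness on constant acts too.

**Axiom 1′.** The relation $\succsim$ is reflexive and transitive, and there are $x^*\succ x_*$ in $X$ with $x^*\succsim x\succsim x_*$ for all $x\in X$.

Incomplete tastes lead to state-dependent utilities even under full independence (Nau, 2006). For finite $S$, call a list $w=(w_s)_{s\in S}$ of affine functions on $X$ *admissible* if $w_s(x_*)=0$ for all $s$, $\sum_sw_s(x^*)=1$, and $w_s(x)\ge w_s(y)$ for all $s$ whenever $x\succsim y$.

**Theorem 3.** *Let $S$ be finite, let $\Sigma=2^S$, and let $\succsim$ satisfy Axiom 1′. Then $\succsim$ satisfies Axioms 2–5 if and only if*

$$
f\succsim g\iff\min_{w\in W}\sum_sw_s(f(s))\ge\min_{w\in W}\sum_sw_s(g(s))\quad\text{for all }W\in\mathcal W,
$$

*where each $W\in\mathcal W$ is a non-empty set of admissible lists that all have the same sum $\sum_sw_s$.*

Each self therefore has a single affine utility on $X$. If tastes are complete, admissibility forces $w_s=p(s)u$ for a prior $p$, and we recover (1).

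## 5. Variational selves

### 5.1 Characterization of multi-variational preferences

We return to an arbitrary state space and complete tastes, and we weaken Axiom 3.

**Axiom 3′.** Axiom 3 holds when $f$ and $g$ are constant.

Consider $n$ groups with population shares $\lambda_i>0$, in which group $i$ holds the act $g_i$. We say that $(f_1,\dots,f_n)$ is *obtained by sharing* from $(g_1,\dots,g_n)$ if there are such shares, a row-stochastic matrix $P$ with $\lambda P=\lambda$, and consequences $x_i,y_i$ with $\sum_i\lambda_iy_i\succsim\sum_i\lambda_ix_i$, such that

$$
\tfrac12f_i(s)+\tfrac12x_i\ \succsim\ \tfrac12\sum_jP_{ij}g_j(s)+\tfrac12y_i\quad\text{for all }i\text{ and }s.
$$

The matrix pools and redistributes the acts. Group $i$ then receives a sure utility transfer $u(y_i)-u(x_i)$, and these transfers are non-negative on average.

**Axiom 7 (Sharing).** For every $n\ge1$, if $(f_1,\dots,f_n)$ is obtained by sharing from $(g_1,\dots,g_n)$ and $g_i\succsim f_i$ for all $i<n$, then $f_n\succsim g_n$.

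If sharing leaves all other groups weakly worse off, it must leave the last group weakly better off.

**Theorem 4.** *A relation $\succsim$ satisfies Axioms 1, 2, 3′ and 7 if and only if it is a multi-variational preference.*

### 5.2 Impossibility of a finite axiomatization

Say that an axiom has *size $m$* if each violation is witnessed by at most $m$ acts: every relation that agrees with the violating one on these acts, and on $X$, also violates it. Monotonicity has size 2 and transitivity has size 3. Convexity and the weak certainty independence axiom of Maccheroni, Marinacci and Rustichini (2006) have size 4. For fixed $n$, Axiom 7 has size $2n$.

**Theorem 5.** *Suppose that $\Sigma$ contains a partition of $S$ into five non-empty events. Let $u:X\to\mathbb R$ be affine, non-constant and bounded. For every $m$ there is a relation $\succsim$ on $\mathcal F$, represented by $u$ on $X$, such that:*

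1. *its graph is closed under uniform convergence of utility profiles;*
2. *on every set of at most $m$ acts, it agrees with some multi-variational preference with utility $u$;*
3. *it is not a multi-variational preference.*

This relation is continuous and satisfies every axiom of size $m$ that is necessary for the model. Hence continuity and axioms of bounded size cannot characterize multi-variational preferences. In particular, the classical variational axioms do not. The theorem applies whenever $X$ is the set of lotteries over a finite set of at least two prizes.

The construction uses a long chain of comparisons. Adding a constant to both sides of a comparison does not affect a variational self, so the links can be joined. Concavity then forces a further comparison. Each link and the conclusion fit within the range of utility, but the joined chain does not. The proof shows that no sequence of inferences of bounded size reaches the conclusion.

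## 6. Conclusion

Unanimity among maxmin selves needs no primitive beyond a ranking of acts, and no behavioral principle beyond those of the complete theory. Certainty independence is what makes this possible: it allows any finite configuration of acts to be scaled into the range of utility. Variational preferences lack this property. With bounded utility, their incomplete version can be characterized on acts, but not by continuity and conditions on a bounded number of them.

## Appendix: Proofs

Niveloids are 1-Lipschitz in the supremum norm. We use three further standard results.

* **(F1)** A complete preorder on $X$ that satisfies Axioms 2 and 3 on $X$ has an affine representation, unique up to positive affine transformation (Herstein and Milnor, 1953).
* **(F2)** A functional on $B_0$ is monotone, constant-linear and concave if and only if it equals $\min_{p\in C}\int\varphi\,dp$ for a non-empty compact convex $C\subseteq\Delta$ (Gilboa and Schmeidler, 1989).
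* **(F3)** A functional on $B_0$ is a concave niveloid vanishing at zero if and only if it equals $\min_{p\in\Delta}\{\int\varphi\,dp+c(p)\}$ for a cost function $c$ (Maccheroni, Marinacci and Rustichini, 2006).

### A. Proof of Theorems 1 and 2

**Necessity of the axioms.** If $I$ is monotone and constant-linear, the preference represented by $I(u(\cdot))$ satisfies Axioms 1–4 and ranks $X$ by $u$. It satisfies Axiom 6 because $I(u(\cdot))$ is affine on each $\mathcal F_g$. It satisfies Axiom 5 if $I$ is concave. All these properties pass to intersections of preferences with a common $u$.

**Sufficiency of the axioms.** Assume Axioms 1–4. By (F1), choose an affine $u$ that represents $\succsim$ on $X$, with $0$ in the interior of $u(X)$.

**Lemma 1.** *There is a function $D:B_0\times B_0\to\mathbb R$ such that:*

* *(a) $f\succsim g$ if and only if $D(u(f),u(g))\ge0$;*
* *(b) $D(\varphi,\psi)\ge0$ if $\varphi\ge\psi$;*
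* *(c) $D(\varphi,\psi)\ge D(\varphi,\chi)+D(\chi,\psi)$;*
* *(d) $D(t\varphi+k,t\psi+k')=tD(\varphi,\psi)+k-k'$ for $t>0$ and $k,k'\in\mathbb R$.*

*Under Axiom 5, $(\varphi,t)\mapsto D(\varphi,t\psi)$ is concave on $B_0\times(0,\infty)$. Under Axiom 6, it is concave in $t$.*

*Proof.* Write $\varphi\unrhd\psi$ if $\varepsilon\varphi=u(f)$ and $\varepsilon\psi=u(g)$ for some $\varepsilon>0$ and some acts $f\succsim g$. By Axiom 4, acts with the same utility profile are indifferent. By Axiom 3, applied with a consequence of utility zero, the comparison is the same for every $\varepsilon$ at which both profiles come from acts. One small $\varepsilon$ serves any finite set of profiles. Hence $\unrhd$ is a monotone preorder, it is invariant under positive scaling, and $f\succsim g$ if and only if $u(f)\unrhd u(g)$.

The relation $\unrhd$ is also invariant under adding a constant $k$. To see this, take acts with profiles $2\varepsilon\varphi$ and $2\varepsilon\psi$, and mix each in equal proportions with a consequence of utility $2\varepsilon k$.

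Consider the set $\{k:\varphi\unrhd\psi+k\}$. By monotonicity, it contains $\min(\varphi-\psi)$ and every number below one of its elements. It is bounded above, since each element satisfies $\max\varphi\unrhd\min\psi+k$. It is closed, by Axiom 2 applied after scaling on each bounded interval of values of $k$. Let $D(\varphi,\psi)$ be its maximum. Then (a) and (b) hold, and (c) and (d) follow from transitivity and invariance.

Assume Axiom 5. Upper contour sets of $\unrhd$ are then convex. Since $\varphi-D(\varphi,\psi)\unrhd\psi$ for every $\varphi$, the function $D(\cdot,\psi)$ is concave. So is its perspective $tD(\varphi/t,\psi)=D(\varphi,t\psi)$.

Assume instead Axiom 6. Given $t_1,t_2>0$, put $k_i=D(\varphi,t_i\psi)$, fix $T>\max\{t_1,t_2\}$, and let $\alpha_i=t_i/T$. For small $\varepsilon$, choose $f,g,x_1,x_2$ with

$$
u(f)=\varepsilon\varphi,\qquad u(g)=\varepsilon T\psi,\qquad u(x_i)=\varepsilon k_i/(1-\alpha_i).
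$$

The act $h_i=\alpha_ig+(1-\alpha_i)x_i\in\mathcal F_g$ has profile $\varepsilon(t_i\psi+k_i)$, so $f\succsim h_i$. Axiom 6 gives

$$
D\big(\varphi,(\alpha t_1+(1-\alpha)t_2)\psi\big)\ge\alpha k_1+(1-\alpha)k_2\quad\text{for }\alpha\in[0,1].\qquad\blacksquare
$$

Formula (2) is a one-sided version of the extension formula of McShane (1934). The next lemma chooses its parameter $a$.

**Lemma 2.** *Assume Axiom 5 or Axiom 6. For all $\varphi_0,\psi\in B_0$ there is a monotone constant-linear $I$ such that*

$$
I(\varphi)-I(\chi)\ge D(\varphi,\chi)\quad\text{for all }\varphi,\chi\in B_0, \tag{3}
$$

*with equality at $(\varphi,\chi)=(\varphi_0,\psi)$. Under Axiom 5, $I$ is concave.*

*Proof.* The function $t\mapsto D(\varphi_0,t\psi)$ is finite and concave on $(0,\infty)$. Let $-a$ be a supergradient at $t=1$, and define $I$ by (2). Then $I>-\infty$ everywhere and

$$
I(\varphi_0)=D(\varphi_0,\psi)+a.
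$$

By (c), $I(\varphi)\ge D(\varphi,\chi)+I(\chi)$. Taking $\varphi=\varphi_0$ shows that $I$ is finite everywhere. So (3) holds, and $I$ is monotone by (b).

By (d) and a change of variable in (2), $I(r\varphi+k)=rI(\varphi)+k$ for $r>0$. Finiteness then gives $I(0)=0$, so $I$ is constant-linear.

Taking $t=1$ in (2) gives $I(\psi)\ge a$. Therefore $I(\varphi_0)-I(\psi)\le D(\varphi_0,\psi)$, and (3) gives equality.

Under Axiom 5, $I$ is the supremum over $t$ of a function that is jointly concave in $(\varphi,t)$. Hence $I$ is concave. ∎

**Conclusion.** Let $\mathcal I$ contain one functional from Lemma 2 for each pair $(\varphi_0,\psi)$. Then

$$
D(\varphi,\psi)=\min_{I\in\mathcal I}\{I(\varphi)-I(\psi)\}.
$$

Together with (a), this proves Theorem 2. Under Axiom 5, (F2) turns it into representation (1).

Uniqueness of $u$ follows from (F1). Every member of a representing family gives a MEU extension of $\succsim$, and adding further extensions does not change the intersection. This proves the last assertion of Theorem 1. ∎

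### B. Proof of Corollary 1

Let $\mathcal I$ be the family of concave functionals constructed above. Its members are determined by their restrictions to the unit ball of $B_0$, which is compact. Choose a sequence $(I_n)_{n\ge1}$ that is dense in $\mathcal I$ for uniform convergence on this ball, and put $J=\sum_n2^{-n}I_n$.

The functional $J$ respects every weak preference. If $h\succ h'$, some member of $\mathcal I$ ranks $h$ strictly above $h'$. So does some $I_n$, and hence so does $J$.

Since $g\not\succsim f$, some $I\in\mathcal I$ has $I(u(f))>I(u(g))$. For small $\varepsilon>0$, the functional $(1-\varepsilon)I+\varepsilon J$ preserves this inequality and all weak and strict preferences. It is a MEU functional by (F2). ∎

### C. Proof of Theorem 3

**Necessity of the axioms.** Admissibility gives $0\le w_s\le1$, so each self is Lipschitz along segments of acts. This yields Axiom 2. Axiom 3 follows from the common sum, Axiom 4 from admissibility, and Axiom 5 from concavity.

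**Sufficiency of the axioms.** Let $E=\operatorname{span}(X-X)$, identified with the constant functions in $E^S$. Put $e=x^*-x_*$.

**Step 1.** *The preference extends to $E^S$.*

Every element of $E$ has the form $r(y-z)$ with $r\ge0$ and $y,z\in X$. Given finitely many elements of $E^S$, write all their values in this form, and let $x$ be the average of all the $y$'s and $z$'s. Then $x+\varepsilon\varphi$ is an act for each of the given $\varphi$ and all small $\varepsilon>0$.

Define $\varphi\unrhd\psi$ by $x+\varepsilon\varphi\succsim x+\varepsilon\psi$, for any $x\in X$ and $\varepsilon>0$ that make both sides acts. By Axiom 3, the comparison is unchanged when $\varepsilon$ decreases. It does not depend on $x$ either, because

$$
\tfrac12(x+\varepsilon\varphi)+\tfrac12x'=\tfrac12(x'+\varepsilon\varphi)+\tfrac12x.
$$

Thus $\unrhd$ is a preorder that respects statewise comparisons, has convex upper contour sets, and is invariant under positive scaling. It is invariant under adding $v\in E$, as one sees by replacing $x$ with $x+\varepsilon v$. Also, $f\succsim g$ if and only if $f-x_*\unrhd g-x_*$.

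By Axiom 1′, $e\unrhd y-z\unrhd-e$ for all $y,z\in X$, and $ke\unrhd k'e$ if and only if $k\ge k'$. Hence every $\varphi$ satisfies $re\unrhd\varphi\unrhd-re$ for some $r>0$. The set $\{k:\varphi\unrhd\psi+ke\}$ is therefore a non-empty lower interval that is bounded above. It is closed by Axiom 2. Let $D(\varphi,\psi)$ be its maximum.

As in Lemma 1, $\varphi\unrhd\psi$ if and only if $D(\varphi,\psi)\ge0$, properties (c) and (d) hold with constants read as multiples of $e$, and $D(\cdot,\psi)$ is concave. Moreover, $D(\varphi+v,\psi+v)=D(\varphi,\psi)$ for $v\in E$.

**Step 2.** *Construction of the selves.*

Fix $\varphi_0$ and $\psi$. The function

$$
D(\varphi,t\psi+v)=tD\big((\varphi-v)/t,\psi\big)
$$

is finite and jointly concave in $(\varphi,t,v)\in E^S\times(0,\infty)\times E$. For $\varphi=\varphi_0$, the Hahn–Banach theorem gives a supergradient $(-a,-L)$ at $(t,v)=(1,0)$, with $L$ linear on $E$. Set

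$$
I(\varphi)=\sup_{t>0,\ v\in E}\{D(\varphi,t\psi+v)+ta+L(v)\}.
$$

Then $I(\varphi_0)=D(\varphi_0,\psi)+a$ and $I(\psi)\ge a$. By (c), $I$ is finite and satisfies (3), with equality at $(\varphi_0,\psi)$. It is concave and positively homogeneous. It also satisfies $I(\varphi+v)=I(\varphi)+L(v)$ for $v\in E$, and $I(e)=1$. As $(\varphi_0,\psi)$ varies, these functionals represent $\unrhd$.

By the Hahn–Banach theorem, $I$ is the pointwise minimum of the linear functionals $\ell\ge I$. Each such $\ell$ equals $L$ on $E$, since $\ell(\pm v)\ge\pm L(v)$. Put $w_s(x)=\ell(\mathbf 1_{\{s\}}(x-x_*))$. Then $\sum_sw_s(x)=L(x-x_*)$, which does not depend on $\ell$ and equals $1$ at $x^*$.

If $x\succsim y$, then $\mathbf 1_{\{s\}}(x-y)\unrhd0$, so $w_s(x)-w_s(y)\ge I(\mathbf 1_{\{s\}}(x-y))\ge0$. The lists $w$ are therefore admissible, and $I(f-x_*)=\min_w\sum_sw_s(f(s))$. ∎

### D. Proof of Theorem 4

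**Necessity of the axioms.** Axioms 1, 2 and 3′ follow from (F3). Suppose that $(f_i)$ is obtained by sharing from $(g_i)$. Every concave niveloid $I$ satisfies

$$
I(u(f_i))\ge\sum_jP_{ij}I(u(g_j))+u(y_i)-u(x_i).
$$

Averaging with weights $\lambda_i$ gives $\sum_i\lambda_iI(u(f_i))\ge\sum_i\lambda_iI(u(g_i))$. Applying this to each self yields Axiom 7.

**Sufficiency of the axioms.** Obtain $u$ from (F1). For an act $f$ and a finitely supported probability $\mu$ on $\mathcal F$, put

$$
d(f,\mu)=\min_s\Big\{u(f(s))-\int u(h(s))\,d\mu(h)\Big\}.
$$

Let $\delta_g$ be the point mass at $g$. Let $\Gamma$ be the set of finite non-negative linear combinations of the pairs

$$
(\delta_g-\mu,\ d(f,\mu)),\qquad\text{where }g\succsim f.
$$

**Step 1.** *If $(\delta_f-\delta_g,k)\in\Gamma$ and $k\ge0$, then $f\succsim g$.*

Write this element as $\sum_{i<n}\lambda_i(\delta_{g_i}-\mu_i,d(f_i,\mu_i))$, with $\lambda_i>0$ and $g_i\succsim f_i$. Put $f_n=f$, $g_n=g$, $\mu_n=\delta_f$ and $\lambda_n=1$, and rescale $\lambda$ to sum to one. Then

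$$
\nu:=\sum_{i\le n}\lambda_i\delta_{g_i}=\sum_{i\le n}\lambda_i\mu_i,\qquad\sum_{i\le n}\lambda_id(f_i,\mu_i)\ge0.
$$

Define $P_{ij}=\lambda_j\mu_i(\{g_j\})/\nu(\{g_j\})$. Each $\mu_i$ is supported within the support of $\nu$. Hence $\sum_jP_{ij}\delta_{g_j}=\mu_i$, the matrix $P$ is row-stochastic, and $\lambda P=\lambda$.

Let $s_i$ attain the minimum in $d(f_i,\mu_i)$. Put $y_i=f_i(s_i)$ and $x_i=\sum_jP_{ij}g_j(s_i)$, so that $u(y_i)-u(x_i)=d(f_i,\mu_i)$. With these choices, $(f_i)$ is obtained by sharing from $(g_i)$. Axiom 7 gives $f\succsim g$.

**Step 2.** *Construction of the selves.*

For acts $h$ and $f$, define

$$
V_h(f)=\sup\{k:(\delta_f-\delta_h,k)\in\Gamma\}.
$$

By reflexivity, $V_h(f)\ge d(f,\delta_h)$. Suppose that $(0,k)\in\Gamma$ for some $k>0$. Adding a large multiple of it to $(\delta_f-\delta_g,d(f,\delta_g))$ and applying Step 1 would give $f\succsim g$ for all $f,g$, contrary to Axiom 1. Therefore $V_h(h)=0$.

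Since $\Gamma$ is a convex cone,

$$
V_h(g)\ge d(f,\mu)+\int V_h\,d\mu\quad\text{whenever }g\succsim f. \tag{4}
$$

Taking $g=f=h$ and $\mu$ a point mass shows that $V_h$ is finite. Taking $\mu=\delta_f$ shows that $V_h$ respects $\succsim$. Now set

$$
I_h(\varphi)=\sup_\mu\Big\{\int V_h\,d\mu+\min_s\Big[\varphi(s)-\int u(g(s))\,d\mu(g)\Big]\Big\}.
$$

By (4) and the choice $\mu=\delta_f$, we have $I_h(u(f))=V_h(f)$. The functional $I_h$ is monotone and commutes with adding constants, so it is finite on $B_0$. It is concave because the expression in braces is jointly concave in $(\varphi,\mu)$. By (F3), $I_h-I_h(0)$ is a variational functional.

**Step 3.** *If $V_h(f)\ge V_h(g)$ for all $h$, then $f\succsim g$.*

Choose $x\in X$ with $u(x)\le\min u(g)$ and $u(x)<\sup u(X)$. For $r\in(0,1)$, put $h=(1-r)g+rx$. Then $u(h)\le u(g)$, and some $y\in X$ has $u(y)>\max u(h)$. Hence $V_h(f)\ge V_h(g)\ge0$ and $V_h(y)>0$.

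By concavity, $V_h((1-\alpha)f+\alpha y)>0$ for $\alpha\in(0,1)$. Step 1 gives

$$
(1-\alpha)f+\alpha y\succsim(1-r)g+rx.
$$

Let $\alpha\to0$ and then $r\to0$, using Axiom 2 each time. ∎

### E. Proof of Theorem 5

Fix $m\ge1$. Put $N=2m^2+5$ and $M=\{0,\dots,N-3\}$. We first work in $\mathbb R^5$, with unit vectors $e_1,\dots,e_5$ and uniform prior $\pi$. Write $\operatorname{osc}\xi=\max\xi-\min\xi$.

**Step 1.** *A chain of profiles.*

Let $v_0,\dots,v_N$ be the consecutive vertices of a regular polygon inscribed in the Euclidean unit circle of the plane

$$
\{v:\ v(1)=v(2)=0,\ v(3)+v(4)+v(5)=0\}.
$$

Let $w=(v_0+v_N)/|v_0+v_N|$. Since $v_0$ and $v_N$ are adjacent, $w\cdot v_0=w\cdot v_N>w\cdot v_l$ for $0<l<N$. For $R>0$ and $0\le k\le N$, define

$$
\omega_k=k+R(e_1-e_2+v_k),\qquad p_k=\pi-\frac{v_k}{10},\qquad q=\pi-\frac w{10}-\frac{(N+1)(v_N-v_0)}{R\,|v_N-v_0|^2},
$$

and the affine functions

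$$
a_k(\xi)=p_k\cdot(\xi-\omega_k),\qquad b(\xi)=q\cdot(\xi-\omega_0).
$$

Each $p_k$ is a prior with coordinates at least $1/10$. Direct calculation gives

$$
a_k(\omega_l)=l-k+\tfrac R{10}(1-v_k\cdot v_l),\qquad b(\omega_0)=0,\qquad b(\omega_N)=-1.
$$

Moreover, $b(\omega_l)-\frac R{10}w\cdot(v_0-v_l)$ does not depend on $R$. We can therefore fix a small $\gamma\in(0,1/10)$, and then a large $R$, so that $q$ is a prior and

$$
a_k(\omega_l)\ge4\gamma R\ \ (k\ne l),\qquad b(\omega_l)\ge4\gamma R\ \ (0<l<N),\qquad\gamma R>N+1/\gamma. \tag{5}
$$

Let $\mathcal A$ be the set of concave niveloids $I$ on $\mathbb R^5$ with $I(\omega_0)\le\dots\le I(\omega_N)$. It contains $\min_ka_k$. Write $\varphi\unrhd\psi$ if $I(\varphi)\ge I(\psi)$ for all $I\in\mathcal A$. For $i\in M$, define the concave niveloids

$$
A_i=\min_k\{a_k-\mathbf 1_{k>i}\},\qquad J_i=\min\{A_i,b\}.
$$

By (5), $J_i(\omega_l)=-\mathbf 1_{l>i}$. Thus $J_i$ reverses exactly one link of the chain.

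**Step 2.** *Suppose that $\varphi\unrhd\psi$ and $\varphi(1)-\psi(2)\le2R+2$. Then the inequality $J_i(\varphi)\ge J_i(\psi)$ either holds for all but at most two $i\in M$, or fails for all but at most two $i\in M$.*

*Case 1: $\operatorname{osc}(\psi-\omega_l)\ge1/\gamma$ for every $l$.*

Obtain a prior $\tilde p_l$ from $p_l$ by moving mass $\gamma$ from a state where $\psi-\omega_l$ is smallest to one where it is largest. Let $\tilde a_l(\xi)=\tilde p_l\cdot(\xi-\omega_l)$. Since $\operatorname{osc}(\omega_j-\omega_l)\le4R$, (5) gives $\tilde a_l(\omega_j)\ge0$ for all $j$, with equality for $j=l$. Also,

$$
\tilde a_l(\psi)\ge a_l(\psi)+1\ge J_i(\psi)+1.
$$

The niveloid $I=\min\{J_i+1,\tilde a_0,\dots,\tilde a_N\}$ vanishes at every $\omega_j$, so it belongs to $\mathcal A$. Hence, for every $i\in M$,

$$
J_i(\varphi)+1\ge I(\varphi)\ge I(\psi)=J_i(\psi)+1.
$$

*Case 2: $\operatorname{osc}(\psi-\omega_l)<1/\gamma$ for some $l$.*

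Adding the same constant to $\varphi$ and $\psi$ affects neither the hypotheses nor the conclusion. So assume $a_l(\psi)=0$. Then $\|\psi-\omega_l\|_\infty<1/\gamma$. By (5), $a_k(\psi)>1/\gamma$ for $k\ne l$, and so $A_i(\psi)=-\mathbf 1_{l>i}$. Since $\min_ka_k\in\mathcal A$,

$$
a_k(\varphi)\ge0\quad\text{for all }k. \tag{6}
$$

We derive two further bounds from the affine niveloids

$$
\begin{aligned}
a_k'(\xi)&=\tfrac12[a_k(\xi)+\xi(1)-\omega_k(1)],\\
a_l''(\xi)&=\tfrac12[a_l(\xi)+\xi(2)-\omega_l(2)],\\
b'(\xi)&=\tfrac12[b(\xi)+1+\xi(1)-\omega_N(1)].
\end{aligned}
$$

We have $a_k'(\omega_k)=a_l''(\omega_l)=b'(\omega_N)=0$ and $b'(\omega_0)=(1-N)/2$. All other values of these functions at points of the chain are at least $2\gamma R-N/2$, which exceeds $2/\gamma$. By the Lipschitz property, $a_l''(\psi)<1/\gamma$ and $a_k'(\psi)>1/\gamma$ for $k\ne l$. If $0<l<N$, then also $b'(\psi)>1/\gamma$.

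For $k\ne l$, the niveloid $\min\{a_k',a_l'',\min_{j\ne l}a_j\}$ vanishes on the chain, so it belongs to $\mathcal A$. Its value at $\psi$ is $a_l''(\psi)$. Hence $a_k'(\varphi)\ge a_l''(\psi)$, that is,

$$
a_k(\varphi)\ge[\omega_k(1)-\omega_l(2)]-[\varphi(1)-\psi(2)]\ge k-l-2. \tag{7}
$$

For $0<l<N$, the niveloid $\min\{b',a_l'',\min_{j\ne l}a_j\}$ is negative at $\omega_0$ and zero on the rest of the chain, so it too belongs to $\mathcal A$. Its value at $\psi$ is again $a_l''(\psi)$. Hence $b'(\varphi)\ge a_l''(\psi)$, which gives

$$
b(\varphi)\ge N-l-3. \tag{8}
$$

Now take $i\in M\setminus\{l,l+1\}$. If $i<l$, then (6) gives $A_i(\varphi)\ge-1=A_i(\psi)$. If $i\ge l+2$, then (7) gives $a_k(\varphi)\ge1$ for all $k>i$, and with (6) we get $A_i(\varphi)\ge0=A_i(\psi)$. In both cases $A_i(\varphi)\ge J_i(\psi)$. Therefore

$$
J_i(\varphi)\ge J_i(\psi)\iff b(\varphi)\ge\min\{-\mathbf 1_{l>i},\,b(\psi)\}.
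$$

If $1\le l\le N-3$, the right-hand inequality holds by (8). For every other $l$, it does not depend on $i\in M$. This completes Step 2.

**Step 3.** *Definition of $\succsim$, and properties 1 and 2.*

Apply a positive affine transformation to $u$ so that the interval $u(X)$ has endpoints $\pm(R+1)$. This does not change the class of multi-variational preferences with utility $u$, because costs can be rescaled. Pick one state $s_j$ in each of the five events, and put $\varphi_f=(u(f(s_j)))_{j\le5}$. Define

$$
f\succsim g\iff\varphi_f\unrhd\varphi_g\ \text{ and }\ J_i(\varphi_f)\ge J_i(\varphi_g)\text{ for all but at most two }i\in M.
$$

This relation is represented by $u$ on $X$. The defining condition describes a finite union of closed subsets of $\mathbb R^{10}$, which gives property 1.

Let $\succsim_i$ be unanimity among the evaluations $f\mapsto I(\varphi_f)$ for $I\in\mathcal A\cup\{J_i\}$. By (F3), applied to $I-I(0)$, it is a multi-variational preference with utility $u$.

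Any two acts satisfy $\varphi_f(1)-\varphi_g(2)\le2R+2$, and $|M|\ge5$. By Step 2, for each ordered pair $(f,g)$, the statements $f\succsim g$ and $f\succsim_ig$ are equivalent for all but at most two $i$. (If $\varphi_f\unrhd\varphi_g$ fails, both are false for every $i$.) A set of at most $m$ acts thus excludes at most $2m^2<|M|$ indices. For any remaining $i$, the relations $\succsim$ and $\succsim_i$ agree on that set. This is property 2.

**Step 4.** *Property 3.*

Every vector in $[-R-\frac12,R+\frac12]^5$ is the profile of an act that is constant on each of the five events. We identify such vectors with acts. For $0\le k<N$,

$$
\omega_{k+1}-k-\tfrac12\ \succsim\ \omega_k-k-\tfrac12,
$$

because all members of $\mathcal A$ and all $J_i$ with $i\ne k$ respect this comparison.

Suppose that $\succsim$ is multi-variational. By (F1), we may take its utility to be $u$. Each of its selves restricts to a concave niveloid $I$ on $\mathbb R^5$, and the comparisons above imply $I(\omega_N)\ge I(\omega_0)$. Put

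$$
\chi=(1-\tfrac1N)\omega_0+\tfrac1N\omega_N.
$$

Concavity gives $I(\chi)\ge I(\omega_0)$ for every self. Both $\chi-\frac12$ and $\omega_0-\frac12$ lie in $[-R-\frac12,R+\frac12]^5$, so $\chi-\frac12\succsim\omega_0-\frac12$.

However, for every $i\in M$,

$$
J_i(\chi)\le b(\chi)=-1/N<0=J_i(\omega_0).
$$

This contradicts the definition of $\succsim$. ∎
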